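\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Lam}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cp}{\mathrm{c}}

\begin{document}

\title[Propagation bounds by random thinning]{Propagation bounds for long-ranged
Bose--Hubbard Hamiltonians by random thinning}
\author{Claude}
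\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Lemm, Rubiliani and Zhang on
lattice bosons with power-law couplings: (i) the two-sided ballistic bound on all
moments of the local particle number for $\al>d+1$, and (ii) the thermodynamically
stable Lieb--Robinson bound for states with an empty shell. Both come from one
operator inequality. It is proved by counting each particle with a
position-dependent probability, which reduces all moments at once to a one-body
estimate. There is no induction on scales or on moments, and both theorems are
obtained in a somewhat stronger form.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the speed at which particles and information travel in a
lattice Bose gas. We consider $N$ bosons on a finite set $\Lam\subset\mathbb Z^d$
with Hamiltonian
\[
H=\sum_{i=1}^N J^i+\sum_{1\le i<j\le N}V(x_i,x_j),
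\]
where the hopping matrix $J$ and the interaction $V$ decay like $|x-y|^{-\al}$.
Three features make the problem difficult.
\begin{enumerate}[label=(\alph*)]
\item The density is positive, so a useful bound must be uniform in $N$ and $\Lam$.
\item The interaction is not small, and any number of particles may share a site.
The operator norm estimates of Lieb and Robinson \cite{LR72} are therefore
unavailable.
\item A particle can reach any region in a single hop, so even a local estimate
must account for particles that are arbitrarily far away.
\end{enumerate}

For short-range hopping, propagation bounds were obtained in \cite{SHOE,KVS}, among
other works; see the review \cite{LR26}. For long-range hopping, Faupin, Lemm and
Sigal \cite{FLS} developed the method of adiabatic space-time localization
observables (ASTLOs), which are particle numbers smoothed by a moving cutoff. The
errors in \cite{FLS,LRSZ} grow with $N$. Lemm, Rubiliani and Zhang removed this
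dependence in \cite{LRZ23,LRZ25}. The two main results of \cite{LRZ25} are,
informally, as follows. Here $N_{B_r}$ counts the particles in the ball of radius
$r$, and $\br{\cdot}_t$ is the expectation at time $t$.
\begin{itemize}
\item \textbf{Particle propagation bound.} Let $\al>d+1$ and let the initial
density be bounded above and below. For $vt\le R-r$ and every $p\ge1$,
\[
\br{N_{B_r}^p}_t\le \br{N_{B_R}^p}_0\,e^{z},\qquad
\br{N_{B_R}^p}_t\ge \br{N_{B_r}^p}_0\,e^{-z},\qquad
z=\frac{vt}{R-r}+\frac{C}{R^d}.
\]
\item \textbf{Lieb--Robinson bound.} Let $\al>3d+1$, and let the initial state have
bounded density and an empty shell of width $2\xi$. If the shell separates $A$ from
$B$, then $|\br{[e^{itH}Ae^{-itH},B]}_0|\le C\norm A\norm B|t|\xi^{-\beta}$ for
$v|t|<\xi$.
\end{itemize}
The first is proved there by a downward induction on length scales nested in an
induction on $p$, together with logarithmic ASTLOs and a stopping time. The second
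needs another multiscale induction and the main theorem of \cite{LRZ23}.

The closest later works are those of Elgart and Lemm \cite[App.~A]{EL} and of
Rubiliani, Shang and Kuwahara \cite[Supplementary Material]{RSK}. They observed
independently that a number operator with a slowly decaying weight satisfies a
closed differential inequality. This gives a short proof that
$\br{N_{B_r}^p}_t=O(R^{dp})$, and \cite{EL} also treats $d<\al\le d+1$. Such a
bound controls the moments by the upper density, up to a constant factor. It does
not compare them with the initial moments, and it gives no lower bound. We use it
as an a priori estimate (Lemma~\ref{lem:weight}). For the full statements above we
know of no proof other than that of \cite{LRZ25}.

Our proof rests on a change of observable. The ASTLO of order $p$ is
$(\sum_i w(x_i))^p$, where $0\le w\le1$ is the moving cutoff. Its commutator with
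$H$ produces lower moments, which is why an induction on $p$ is needed. We instead
retain the $i$-th particle with probability $w(x_i)$, independently of the others,
and take the $p$-th moment of the number of retained particles. This observable is
affine and nondecreasing in each $w(x_i)$. As a result, its Heisenberg derivative
is controlled, without any loss, by a one-body inequality for $w$ that does not
involve $p$. Integration gives a single operator inequality,
Proposition~\ref{prop:key}. The upper and lower particle bounds are its
expectations in the initial and in the final state. The Lieb--Robinson bound
follows from it by Duhamel's formula.

Several ingredients are borrowed. The moving cutoff and the empty-shell setting are
from \cite{FLS}, and the weight is from \cite{EL,RSK}. Probability currents between
configurations were estimated by Cauchy--Schwarz, as in Lemma~\ref{lem:schur}, in
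the study of macroscopic transport \cite{VKS}. Our observable is a multilinear
extension in the sense of Owen \cite{Owen}, and its derivative is given by the
formula familiar from percolation \cite{Russo}. Separating short from long hops is
standard for spin systems \cite{FGCG}. We have not seen thinning used for
propagation bounds before. No result from these papers is assumed below.

\medskip
\textbf{Organization of the paper.}
Section~\ref{sec:setup} states the results. In Section~\ref{sec:particle} we prove
the operator inequality and the particle propagation bound,
Theorem~\ref{thm:particle}. In Section~\ref{sec:lc} we prove the light-cone
approximation, Theorem~\ref{thm:lc}.

\section{Setup and Main Results}\label{sec:setup}

Let $\Lam\subset\mathbb Z^d$ be finite, with $0\in\Lam$. On the bosonic Fock space
$\bigoplus_{N\ge0}\ell^2_{\mathrm{sym}}(\Lam^N)$ we consider
\begin{equation}\label{H}
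H=\dG(J)+\Phi,\qquad \dG(J):=\sum_{x,y\in\Lam}J_{xy}a_x^*a_y,\qquad
\Phi:=\frac12\sum_{x,y\in\Lam}V_{xy}a_x^*a_y^*a_ya_x,
\end{equation}
with $J$ Hermitian and $V$ real and symmetric. For $S\subset\Lam$, the operator
$H_S$ is obtained by restricting both sums to $S$.

All Hamiltonians and observables below preserve the $N$-particle sectors, which are
finite dimensional. Operator identities and inequalities are meant sector by
sector. The resulting estimates extend to Fock space by summation, so no domain
questions arise.

\subsection{Power-law decay assumption}
We assume that for some $\al>d+1$ and $\kappa>0$,
\begin{equation}\label{decay}
|J_{xy}|\le \frac{C_J}{(1+|x-y|)^{\al}},\qquad
|V_{xy}|\le \frac{C_V}{(1+|x-y|)^{\al}},\qquad
\sup_{x\in\Lam}\sum_{y\in\Lam}|J_{xy}||x-y|\le\kappa .
\end{equation}
The last supremum is at most a constant times $C_J$, uniformly in $\Lam$.

\medskip
\textbf{Notation.}
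For $X\subset\Lam$ we write $d_X(x)=\dist(x,X)$, $X_s=\{x\in\Lam:d_X(x)\le s\}$ and
$X_s^\cp=\Lam\setminus X_s$. Balls are $B_s(x)=\{y\in\Lam:|x-y|\le s\}$ and
$B_s=B_s(0)$. For a function $w$ on $\Lam$ we put $N_w=\sum_xw(x)n_x$ with
$n_x=a_x^*a_x$, and $N_X=N_{\one_X}$. We set $\tau^K_t(A)=e^{itK}Ae^{-itK}$ and
$\tau_t=\tau_t^H$. The initial state $\psi_0$ is a unit vector,
$\psi_t=e^{-itH}\psi_0$, and $\br A_t=\br{\psi_t,A\psi_t}$.

\subsection{Main result 1: particle propagation bound}

\begin{theorem}[Particle propagation bound]\label{thm:particle}
Let $\al>d+1$, $v>\kappa$ and $\delta_0,\lambda_1,\lambda_2>0$, and let $p\ge1$ be
real. There is $\rho=\rho(d,\al,C_J,\kappa,v,\delta_0,p,\lambda_1,\lambda_2)\ge1$
with the following property. Suppose that $R>r\ge\rho$, that $R-r>\delta_0r$, and
that
\begin{equation}\label{density}
\br{N_{B_s}^p}_0\le(\lambda_2s^d)^p\quad(s\ge1),\qquad
\br{N_{B_s}^p}_0\ge(\lambda_1s^d)^p\quad(r\le s\le R).
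\end{equation}
Then, for $0\le vt\le R-r$,
\begin{align}
\br{N_{B_r}^p}_t&\le\br{N_{B_R}^p}_0\exp\Big\{\frac{vt}{R-r}\Big\},\label{upper}\\
\br{N_{B_R}^p}_t&\ge\br{N_{B_r}^p}_0\exp\Big\{-\frac{vt}{R-r}\Big\}.\label{lower}
\end{align}
\end{theorem}

\begin{remark}
This contains \cite[Thm.~2.1]{LRZ25}, which requires $v>12\kappa$ and has an
additional term $C/R^d$ in the exponent when $p>1$. In that range of $v$ we may
replace $\kappa$ by $v/12$ in \eqref{decay}, and then $\rho$ depends on the same
parameters as in \cite{LRZ25}. The density bounds are imposed there for all
centers, all radii and all moments up to $p$. We restrict the lower bound to
$r\le s\le R$, since on a finite lattice it cannot hold for arbitrarily large $s$.
\end{remark}

\subsection{Main result 2: Lieb--Robinson-type bounds}
Let $\cB_X$ be the set of bounded operators that commute with $N_\Lam$ and with
$a_x,a_x^*$ for all $x\notin X$.

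\begin{theorem}[Light-cone approximation]\label{thm:lc}
Let $\al>2d$, $0\le\beta<\al-2d$, $v>2\kappa$ and $\lambda>0$. There is
$C=C(d,\al,\beta,C_J,C_V,\kappa,v,\lambda)$ with the following property. Suppose
that $\emptyset\ne X\subset\Lam$, that $\xi\ge\max(1,\diam X)$, and that
\begin{equation}\label{shell}
\br{N_{B_s(x)}^2}_0\le(\lambda s^d)^2\quad(x\in X,\ s\ge1),\qquad
N_{X_{2\xi}\setminus X}\,\psi_0=0 .
\end{equation}
Then, for all $Y\subset X_\xi^\cp$, $A\in\cB_X$, $B\in\cB_Y$ and $v|t|\le\xi$,
\begin{equation}\label{lc}
\big|\big\langle B\big(\tau_t(A)-\tau_t^{H_{X_\xi}}(A)\big)\big\rangle_0\big|
\le C\norm A\norm B\,|t|\,\xi^{-\beta}.
\end{equation}
\end{theorem}

\begin{theorem}[Lieb--Robinson bound]\label{thm:lrb}
In the setting of Theorem~\ref{thm:lc},
\[
|\br{[\tau_t(A),B]}_0|\le2C\norm A\norm B\,|t|\,\xi^{-\beta}.
\]
\end{theorem}

\begin{proof}
The operator $\tau_t^{H_{X_\xi}}(A)$ is localized in $X_\xi$ and commutes with $B$.
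With $D(A)=\tau_t(A)-\tau_t^{H_{X_\xi}}(A)$ we therefore have
$\br{[\tau_t(A),B]}_0=\overline{\br{B^*D(A^*)}_0}-\br{BD(A)}_0$. Apply \eqref{lc}
to both terms.
\end{proof}

\begin{remark}
These statements contain \cite[Thms.~2.2 and 2.3]{LRZ25}, where $\al>3d+1$,
$\beta=\lfloor\al-3d-1\rfloor$, $\dist(X,Y)\ge2\xi$, and $C$ may depend on $X$. Both
proofs use an auxiliary velocity chosen in terms of $v$ and $\kappa$, so neither
gives a constant that is uniform as $v\downarrow2\kappa$.
\end{remark}

\section{Proof of Theorem~\ref{thm:particle}}\label{sec:particle}

We bound commutators with $H$ in Section~\ref{ss:comm} and derive the a priori
estimate in Section~\ref{ss:apriori}. The key inequality is proved in
Section~\ref{ss:key} and applied in Section~\ref{ss:complete}. In this section
$\Phi$ may be any real function of the occupation numbers. Constants $C,c>0$ may
change from line to line. They never depend on $\Lam$, $N$, $\Phi$, the time, or
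the sets and length scales involved.

\subsection{A commutator bound}\label{ss:comm}
For $\bx=(x_1,\dots,x_N)\in\Lam^N$, let $\bx^{i\to y}$ be the configuration in
which $x_i$ is replaced by $y$. On the $N$-particle sector, $\Phi$ and $N_w$ are
multiplication operators, with $N_w(\bx)=\sum_iw(x_i)$, and
\[
(\dG(J)\psi)(\bx)=\sum_{i,y}J_{x_iy}\,\psi(\bx^{i\to y}).
\]
For real functions $F$ on $\Lam^N$ and $w$ on $\Lam$, define
\[
\cL F(\bx)=\sum_{i,y}|J_{x_iy}|\,|F(\bx^{i\to y})-F(\bx)|,\qquad
Lw(x)=\sum_y|J_{xy}|\,|w(y)-w(x)|.
\]

\begin{lemma}\label{lem:schur}
If $F$ is a real symmetric function on $\Lam^N$, then $\pm i[H,F]\le\cL F$.
\end{lemma}

\begin{proof}
Since $F$ commutes with $\Phi$,
\[
|\br{\psi,[H,F]\psi}|\le\sum_{\bx,i,y}|J_{x_iy}|\,|F(\bx^{i\to y})-F(\bx)|\,
\frac{|\psi(\bx)|^2+|\psi(\bx^{i\to y})|^2}{2}.
\]
The involution $(\bx,i,y)\mapsto(\bx^{i\to y},i,x_i)$ exchanges the two terms in
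the numerator and preserves their coefficient. Hence the right-hand side equals
$\br{\psi,(\cL F)\psi}$.
\end{proof}

\subsection{An a priori bound}\label{ss:apriori}
Given $\emptyset\ne X\subset\Lam$ and $R\ge\max(1,\diam X)$, put
\begin{equation}\label{g}
g(x)=\Big(1+\frac{d_X(x)}R\Big)^{-\al}.
\end{equation}
Part (iii) of the next lemma is a version of the weighted estimates in
\cite{EL,RSK}.

\begin{lemma}\label{lem:weight}
Let $p\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x_0\in X$ and $\br{N^p_{B_s(x_0)}}_0\le(\lambda s^d)^p$ for all $s\ge1$,
then $\br{(N_g+1)^p}_0\le CR^{dp}$, where $C$ depends on $\lambda$.
\item For $0<\ell\le R$ and $x\in\Lam$, we have
$\sum_{y:|x-y|>\ell}|J_{xy}|\,(g(x)+g(y))\le C\ell^{d-\al}g(x)$.
\item For all $t$, we have $\tau_t((N_g+1)^p)\le e^{C|t|/R}(N_g+1)^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $x_0\in X$ we have
$g\le2^\al\sum_{k\ge0}2^{-k\al}\one_{B_{2^{k+1}R}(x_0)}$. Since $\al>d$, this gives
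(i) by Minkowski's inequality, and it also gives $\sum_yg(y)\le CR^d$.

In (ii), the sites with $g(y)\le2^\al g(x)$ contribute at most
$Cg(x)\sum_{|x-y|>\ell}|J_{xy}|\le C\ell^{d-\al}g(x)$. For the other sites,
$R+d_X(y)<\frac12(R+d_X(x))$. Hence $|x-y|>\frac12(R+d_X(x))$ and
$|J_{xy}|\le CR^{-\al}g(x)$. These sites contribute at most
$CR^{-\al}g(x)\sum_yg(y)\le C\ell^{d-\al}g(x)$.

For (iii), note that $\log g$ is $(\al/R)$-Lipschitz. Thus
$|g(y)-g(x)|\le Cg(x)|x-y|/R$ when $|x-y|\le R$. Together with (ii) for $\ell=R$,
this yields
\[
Lg\le C(\kappa R^{-1}+R^{d-\al})\,g\le CR^{-1}g.
\]
Let $F=(N_g+1)^p$. Moving one particle changes $N_g$ by at most $1$, so the mean
value theorem gives $\cL F\le p(N_g+2)^{p-1}N_{Lg}\le CR^{-1}F$. Now apply
Lemma~\ref{lem:schur} and Gr\"onwall's inequality.
\end{proof}

\subsection{Key estimate}\label{ss:key}

\begin{proposition}\label{prop:key}
Let $p\ge1$, $m>0$ and $v>\kappa$, and let $X,R,g$ be as in \eqref{g}. Let
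$0<b\le R$ and $U\subset\Lam$ with $U_b\subset X_{2R}$. Suppose that $\eta\ge0$
satisfies
\begin{equation}\label{eta}
\sum_{y:\ \{x,y\}\cap U_b\ne\emptyset}|J_{xy}|\,
\min\Big\{1,\frac{|x-y|}b\Big\}^{m+1}\le\eta\,g(x)\qquad(x\in\Lam).
\end{equation}
Then, with $C=C(d,\al,C_J,\kappa,v,p,m)$,
\begin{equation}\label{key}
\tau_t(N_U^p)\le N_{U_b}^p+C\eta\,|t|\,(N_g+1)^p\qquad(v|t|\le b).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $U\ne\emptyset$ and, replacing $H$ by $-H$ if necessary, that
$t\ge0$.

\emph{Step 1: the cutoff.} Put $u=(\kappa+v)/2$, $\theta=u/\kappa>1$ and
$\omega=(1-u/v)b$. Let
\[
\chi(z)=c_m\int_0^z\big(\sigma(1-\sigma)\big)_+^m\,d\sigma,
\]
with $c_m$ chosen so that $\chi(1)=1$. The function $(\sigma(1-\sigma))_+$ is
$1$-Lipschitz. Also $(\sigma+h)^m\le\theta\sigma^m+Ch^m$ for $\sigma,h\ge0$, as one
sees by distinguishing whether or not $h\le(\theta^{1/m}-1)\sigma$. Therefore
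$\chi'(z+h)\le\theta\chi'(z)+C|h|^m$ for all real $z,h$, and integration gives
\begin{equation}\label{taylor}
|\chi(z+h)-\chi(z)|\le\theta\chi'(z)|h|+C|h|^{m+1}.
\end{equation}
For $0\le s\le b/v$, define
\[
w_s(x)=\chi(z_s(x)),\qquad z_s(x)=\frac{b-us-d_U(x)}\omega .
\]
Then $\one_U\le w_s\le\one_{U_b}$ and $\partial_sw_s=-u\chi'(z_s)/\omega$. Using
\eqref{taylor} for $|x-y|\le b$, and $0\le w_s\le1$ otherwise, we get
\[
|w_s(y)-w_s(x)|\le\theta\chi'(z_s(x))\frac{|x-y|}\omega
+C\min\Big\{1,\frac{|x-y|}b\Big\}^{m+1}.
\]
The left-hand side vanishes unless $\{x,y\}$ meets $U_b$. Multiply by $|J_{xy}|$
and sum over $y$. Since $\theta\kappa=u$, \eqref{decay} and \eqref{eta} give
\begin{equation}\label{onebody}
\partial_sw_s+Lw_s\le C\eta\,g .
\end{equation}

\emph{Step 2: thinning.} Let $\epsilon_1,\dots,\epsilon_N$ be independent
$\{0,1\}$-valued random variables with means $q_1,\dots,q_N$, and set
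\[
P(q_1,\dots,q_N)=\mathbb E\big[(\epsilon_1+\dots+\epsilon_N)^p\big],\qquad
F_s(\bx)=P\big(w_s(x_1),\dots,w_s(x_N)\big).
\]
The symmetric polynomial $P$ is affine in each $q_i$, with slope
\[
\partial_iP=\mathbb E\big[(S_i+1)^p-S_i^p\big],\qquad S_i=\sum_{j\ne i}\epsilon_j.
\]
From now on we evaluate at $q_j=w_s(x_j)$. Almost surely, $\epsilon_j=1$ if
$x_j\in U$ and $\epsilon_j=0$ if $x_j\notin U_b$. Hence
\begin{equation}\label{sandwich}
N_U^p\le F_s\le N_{U_b}^p,\qquad 0\le\partial_iP\le p\,(N_{U_b}+1)^{p-1}.
\end{equation}
Because $P$ is affine in $q_i$, we have the exact formula
$F_s(\bx^{i\to y})-F_s(\bx)=\partial_iP\cdot(w_s(y)-w_s(x_i))$. Combining it with
\eqref{onebody}, \eqref{sandwich} and $N_{U_b}\le3^\al N_g$, we find
\begin{equation}\label{manybody}
\partial_sF_s+\cL F_s=\sum_i\partial_iP\cdot(\partial_sw_s+Lw_s)(x_i)
\le C\eta\,(N_g+1)^p .
\end{equation}

\emph{Step 3: integration.} By Lemma~\ref{lem:schur}, \eqref{manybody} and
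Lemma~\ref{lem:weight}(iii), for $0\le s\le b/v\le R/v$,
\[
\frac d{ds}\tau_s(F_s)=\tau_s\big(\partial_sF_s+i[H,F_s]\big)\le C\eta\,(N_g+1)^p .
\]
Integrate from $0$ to $t$, and use $N_U^p\le F_t$ and $F_0\le N_{U_b}^p$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:particle}}\label{ss:complete}
Take $X=\{0\}$ in \eqref{g}, and put
\[
m=\frac{\al-d-1}2,\qquad v_1=\frac{\kappa+v}2,\qquad b=\frac{v_1}v(R-r),\qquad
r'=R-b,\qquad U=B_{r'} .
\]
Then $r\le r'\le R$, $U_b\subset B_R$ and $v_1t\le b$. Moreover
$r'\ge(1-v_1/v)R$, and $b\ge cR$ because $R-r>\delta_0r$.

We check \eqref{eta} with $\eta=CR^{-1-m}$. The terms with $|x-y|\le b$ vanish
unless $x\in B_{2R}$, where $g\ge3^{-\al}$. Their sum is at most $Cb^{-1-m}$, since
$m+1<\al-d$. In the remaining terms $g(x)+g(y)\ge2^{-\al}$, so by
Lemma~\ref{lem:weight}(ii) their sum is at most
$Cb^{d-\al}g(x)\le CR^{-1-m}g(x)$.

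Apply Proposition~\ref{prop:key} with velocity $v_1$. Take the expectation of
\eqref{key} at time $t$ in $\psi_0$, and that of \eqref{key} at time $-t$ in
$\psi_t$. By Lemma~\ref{lem:weight}(i) and (iii), $(N_g+1)^p$ has expectation at
most $CR^{dp}$ in both states. With $E=CtR^{dp-1-m}$ we obtain
\begin{equation}\label{additive}
\br{N_{B_{r'}}^p}_t\le\br{N_{B_R}^p}_0+E,\qquad
\br{N_{B_{r'}}^p}_0\le\br{N_{B_R}^p}_t+E .
\end{equation}
Let $z=vt/(R-r)\in[0,1]$. The lower bound in \eqref{density} gives
$\br{N_{B_{r'}}^p}_0\ge cR^{dp}$. Hence, if $\rho$ is large enough,
\[
E\le CR^{-m}z\,\br{N_{B_{r'}}^p}_0\le\tfrac z2\,\br{N_{B_{r'}}^p}_0 .
\]
Since $N_{B_r}\le N_{B_{r'}}\le N_{B_R}$, \eqref{additive} now implies
\[
\br{N_{B_r}^p}_t\le\big(1+\tfrac z2\big)\br{N_{B_R}^p}_0,\qquad
\br{N_{B_R}^p}_t\ge\big(1-\tfrac z2\big)\br{N_{B_r}^p}_0 .
\]
On $[0,1]$ we have $1+z/2\le e^z$ and $1-z/2\ge e^{-z}$. This proves \eqref{upper}
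and \eqref{lower}.\qed

\section{Proof of Theorem~\ref{thm:lc} on Light-cone Approximation}\label{sec:lc}

We delete the hops across the boundary of $X_\xi$ and the long hops near $X$. Under
the resulting dynamics, a layer around that boundary stays almost empty
(Section~\ref{ss:trunc}). The deleted hops and the interaction across the boundary
are therefore small (Section~\ref{ss:terms}), and Duhamel's formula finishes the
proof (Section~\ref{ss:duhamel}).

We may assume that $t\ge0$ and $\norm A,\norm B\le1$. Note that $\al>2d\ge d+1$, so
Section~\ref{sec:particle} applies.

\subsection{The truncated dynamics}\label{ss:trunc}
Take $R=\xi$ in \eqref{g}, and put
\[
v_1=\frac{2\kappa+v}4\in\Big(\kappa,\frac v2\Big),\qquad b=\frac{v_1}v\,\xi,\qquad
\delta=\frac{\al-2d-\beta}\al,\qquad
\ell=\Big(\frac12-\frac{v_1}v\Big)\xi^{1-\delta}.
\]
Then $0<\delta<1$, $\ell+2b<\xi$ and $\xi^{2d}\ell^{-\al}=C\xi^{-\beta}$. The
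boundary layer
\[
Z=\{x\in\Lam:|d_X(x)-\xi|\le\ell\}
\]
satisfies $Z_b\subset(Z_b)_b\subset X_{2\xi}\setminus X$. Call a pair of sites
$\{x,y\}$ \emph{deleted} if exactly one of them lies in $X_\xi$, or if $|x-y|>\ell$
and at least one of them lies in $X_{2\xi}$. Let $\tilde J_{xy}=0$ for deleted
pairs and $\tilde J_{xy}=J_{xy}$ otherwise. Define
\[
W=\sum_{x\in X_\xi,\ y\in X_\xi^\cp}V_{xy}n_xn_y,\qquad
K_1=\dG(\tilde J)+\Phi,\qquad K_0=K_1-W .
\]

\begin{lemma}\label{lem:layer}
Let $K\in\{K_0,K_1\}$, let $A\in\cB_X$ with $\norm A\le1$, and let
$0\le s,t\le\xi/v$. Then $\varphi=e^{isK}Ae^{-itK}\psi_0$ satisfies
\begin{equation}\label{layer}
\norm{(N_g+1)\varphi}\le C\xi^d,\qquad\norm{N_Z\varphi}\le C\xi^{d-\al}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\tilde J$ is Hermitian and obeys \eqref{decay}, so
Section~\ref{sec:particle} applies to $K$. The operator $A$ commutes with $N_X$ and
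with $n_y$ for $y\notin X$. It therefore commutes with $N_g$ and $N_{Z_b}$. The
first bound now follows from Lemma~\ref{lem:weight}(i) and (iii) with $p=2$.

Let $U$ be $Z$ or $Z_b$, and let $m=2\al/\delta$. Every hop of $\tilde J$ that meets
$U_b$ has length at most $\ell$. The sum in \eqref{eta} is thus at most
$\kappa\ell^mb^{-m-1}$, and it vanishes unless $x\in X_{3\xi}$. So \eqref{eta} holds
with $\eta=C\xi^{-1-2\al}$. Proposition~\ref{prop:key} with velocity $v_1$ gives
\[
\tau^K_\sigma(N_U^2)\le N_{U_b}^2+C\xi^{-2\al}(N_g+1)^2\qquad(|\sigma|\le\xi/v).
\]
We use this with $(U,\sigma)=(Z,-s)$, commute $A$ with $N_{Z_b}$, and use it again
with $(U,\sigma)=(Z_b,t)$. By the first bound in \eqref{layer},
\[
\norm{N_Z\varphi}^2\le\norm{N_{Z_b}e^{-itK}\psi_0}^2+C\xi^{2d-2\al}
\le\norm{N_{(Z_b)_b}\psi_0}^2+C\xi^{2d-2\al}.
\]
The last norm is zero by \eqref{shell}.
\end{proof}

\subsection{Bounding the deleted terms}\label{ss:terms}

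\begin{lemma}\label{lem:terms}
Let $\varphi$ satisfy \eqref{layer}. Let $T$ be a Hermitian matrix that is supported
on deleted pairs and satisfies $|T_{xy}|\le|J_{xy}|$. Then, with $M=N_{X_\xi}+1$,
\[
\norm{\dG(T)\varphi}\le C\xi^{-\beta},\qquad
\norm{WM^{-1}\varphi}\le C\xi^{-\beta-d}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be a Hermitian matrix with $\sum_y|Q_{xy}|\le w(x)\le1$. By Cauchy--Schwarz
and $N_w(\bx)\le N_w(\bx^{i\to y})+1$,
\[
|(\dG(Q)\varphi)(\bx)|^2\le\sum_{i,y}|Q_{x_iy}|\,\big(N_w(\bx^{i\to y})+1\big)\,
|\varphi(\bx^{i\to y})|^2 .
\]
Summing over $\bx$ and using the involution from Lemma~\ref{lem:schur}, we get
\begin{equation}\label{dG}
\norm{\dG(Q)\varphi}^2\le\br{\varphi,N_w(N_w+1)\varphi}.
\end{equation}

Split $T$ into its entries with $|x-y|\le\ell$ and those with $|x-y|>\ell$. A short
deleted pair crosses the boundary of $X_\xi$ and so lies in $Z$. The first part
therefore has absolute row sums at most $\kappa\one_Z$. A long deleted pair meets
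$X_{2\xi}$, so that $g(x)+g(y)\ge3^{-\al}$. By Lemma~\ref{lem:weight}(ii), the
second part has absolute row sums at most $C\ell^{d-\al}g$. Apply \eqref{dG} to
multiples of the two parts, with $w=\one_Z$ and $w=g$. Since $N_Z\le N_Z^2$ and
$\ell\le\xi$,
\[
\norm{\dG(T)\varphi}\le C\norm{N_Z\varphi}+C\ell^{d-\al}\norm{(N_g+1)\varphi}
\le C\xi^{2d}\ell^{-\al}\le C\xi^{-\beta}.
\]

Next let $x\in X_\xi$ and $y\in X_\xi^\cp\setminus Z$. Then
$|x-y|\ge d_X(y)-\xi>\ell$, so $1+d_X(y)/\xi\le3|x-y|/\ell$ and
$|V_{xy}|\le C\ell^{-\al}g(y)$. For $y\in Z$ we use $|V_{xy}|\le C_V$. Thus
$|W|\le CN_{X_\xi}(N_Z+\ell^{-\al}N_g)$ as functions of the configuration, and
\eqref{layer} gives
$\norm{WM^{-1}\varphi}\le C\xi^d\ell^{-\al}\le C\xi^{-\beta-d}$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:lc}}\label{ss:duhamel}
For two Hamiltonians $K$ and $K'$ we have
\[
\tau^{K'}_t(A)-\tau^K_t(A)=e^{itK'}A\big(e^{-itK'}-e^{-itK}\big)
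+\big(e^{itK'}-e^{itK}\big)Ae^{-itK}.
\]
Applying Duhamel's formula to the two differences gives, for any vector $\psi$,
\begin{equation}\label{duhamel}
\norm{(\tau^{K'}_t(A)-\tau^K_t(A))\psi}\le\int_0^t\Big(\norm{(K'-K)e^{-isK}\psi}
+\norm{(K'-K)e^{isK}Ae^{-itK}\psi}\Big)\,ds .
\end{equation}
If $K\in\{K_0,K_1\}$ and $\psi=\psi_0$, Lemma~\ref{lem:layer} covers both vectors
on which $K'-K$ acts; for the first one, take $A=1$ there.

Let $H_0=H_{X_\xi}+H_{X_\xi^\cp}$. Since $H_{X_\xi^\cp}$ commutes with $A$ and
$H_{X_\xi}$, we have $\tau_t^{H_0}(A)=\tau_t^{H_{X_\xi}}(A)$. We pass from $H$ to
$H_0$ through $K_1$ and $K_0$.

Both $H-K_1$ and $H_0-K_0$ are of the form $\dG(T)$ with $T$ as in
Lemma~\ref{lem:terms}. Hence \eqref{duhamel} yields
\begin{equation}\label{hop}
\norm{(\tau_t(A)-\tau_t^{K_1}(A))\psi_0}
+\norm{(\tau_t^{H_0}(A)-\tau_t^{K_0}(A))\psi_0}\le Ct\,\xi^{-\beta}.
\end{equation}

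It remains to treat $D=\tau_t^{K_1}(A)-\tau_t^{K_0}(A)$. No hop of $\tilde J$ leaves
$X_\xi$, so $M$ commutes with $K_0$ and $K_1$. It also commutes with $A$ and $B$.
Apply \eqref{duhamel} with $K=K_0$, $K'-K=W$ and $\psi=M^{-1}\psi_0$. By
Lemma~\ref{lem:terms}, $\norm{DM^{-1}\psi_0}\le Ct\,\xi^{-\beta-d}$. Moreover
$\norm{M\psi_0}\le2^\al\norm{(N_g+1)\psi_0}\le C\xi^d$. Therefore
\[
|\br{BD}_0|=|\br{M\psi_0,BDM^{-1}\psi_0}|\le Ct\,\xi^{-\beta}.
\]
Together with \eqref{hop}, this proves \eqref{lc}.\qed

\end{document}
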